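\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\Si}{\Sigma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sh}[1]{\par\medskip\noindent\textbf{#1}\par\nopagebreak\smallskip}

\begin{document}

\title[Transverse contact structures by elementary means]
{Transverse contact structures on Seifert 3--manifolds by elementary means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Lisca and Mati\'c
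which determines when an oriented Seifert fibration is transverse to a
positive contact structure.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

A plane field transverse to the fibers of a Seifert fibration is a
connection. It is a foliation when its curvature vanishes identically, and
a contact structure when its curvature vanishes nowhere. The existence
problems for these two kinds of plane fields are closely linked, notably by
the approximation theorem of Eliashberg and Thurston~\cite{ET}.

For foliations, the case of circle bundles goes back to Milnor~\cite{Mi} and
Wood~\cite{Wo}, and the general case to Eisenbud, Hirsch and
Neumann~\cite{EHN}, Jankins and Neumann~\cite{JN} and Naimi~\cite{Na}. For
contact structures, circle bundles were treated by Giroux~\cite{Gi} and by
Sato and Tsuboi~\cite{ST}, and general Seifert fibrations by Lisca and
Mati\'c~\cite{LM}, whose notation we adopt.

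Throughout, $M$ is a closed, connected, oriented 3--manifold and
$p\colon M\to\Si_g$ is a Seifert fibration. For $g\geq0$ the base is
orientable and $\chi(\Si_g)=2-2g$; for $g<0$ it is non--orientable and
$\chi(\Si_g)=2+g$. In the second case a transverse plane field is not
coorientable. Write $\{b,g;(\al_1,\be_1),\ldots,(\al_r,\be_r)\}$ for the
normalized Seifert invariants~\cite{Or}, and put
\[
\ga_j=1-\frac{\be_j}{\al_j}\in(0,1),\qquad e_0(M)=-b-r,\qquad
e(M)=e_0(M)+\sum_{j=1}^r\ga_j .
\]

\begin{defi}
The tuple $\Ga(M)=(\ga_1,\ldots,\ga_r)$ is \emph{realizable} when $r\geq3$
and, after reordering its entries, one has
\[
\ga_1<\frac am,\qquad \ga_2<\frac{m-a}m,\qquad
\ga_j<\frac1m\quad(j\geq3)
\]
for some coprime integers $m>a>0$.
\end{defi}

Our purpose is to give a new proof of the following result.

\begin{thm}[Lisca--Mati\'c \cite{LM}]\label{t:main}
A positive contact structure on $M$ transverse to the fibers of $p$ exists
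exactly in the following cases:
\begin{enumerate}
\item[\rm(a)] $e_0(M)\leq-\chi(\Si_g)$;
\item[\rm(b)] $g=0$, $r\leq2$ and $e(M)<0$;
\item[\rm(c)] $g=0$, $e_0(M)=-1$ and $\Ga(M)$ is realizable.
\end{enumerate}
\end{thm}

The proof in~\cite{LM} obtains necessity from the adjunction inequalities in
a symplectic filling, and sufficiency largely from the classification of
transverse foliations together with~\cite{ET}. Honda~\cite{H} had reached
nearly the same statement by a holonomy argument resting
on~\cite{EHN,JN,Na}. For orientable bases, Massot~\cite{Ma} gave a proof
based on convex surfaces and the classification of tight contact structures
on thickened and solid tori; see also Ghiggini~\cite{Gh}. The holonomy route
can be shortened by using Calegari and Walker's proof~\cite{CW} of Naimi's
theorem. They compute the largest translation number of a product by studying
how periodic orbits interleave, and an arithmetic argument, such as
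Gordenko's~\cite{Go}, then converts their formula into realizability.

We use none of these results. Apart from the standard descriptions of surfaces
and Seifert manifolds, we quote only Hopf's theorem on vector fields and the
first properties of the translation number. Sufficiency comes from one
explicit 1--form, which covers all three cases and all bases. For necessity
we pass to holonomy, as Honda does. The hard case, in which realizability
must appear, is then settled by Lemma~\ref{l:key}. Its proof rounds one
homeomorphism to a grid with $m$ points per period and compares two squares.
It needs no extremal actions, interleaving patterns or continued fractions.

Several ingredients are borrowed. The form $\mu$ of Section~\ref{s:forms} and
the numerical condition~\eqref{e:n} are, up to notation, the normal form and
the criterion of Massot~\cite[Theorem~B]{Ma}, and tilting a contact structure
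tangent to the fibers to make it transverse is a standard device.
Lemma~\ref{l:disk} is the basic observation behind the circle bundle
case~\cite{Gi,ST}, and the estimate used for $g\neq0$ is that of Milnor and
Wood. Bounding a denominator by means of a monotone self--map of a finite set
is the idea of~\cite[Theorem~3.2]{CW}, and Farey neighbors play a similar
role in~\cite{Go}. To our knowledge, what is new is the proof of
Lemma~\ref{l:key} and the uniform treatment of the singular fibers in
Proposition~\ref{p:form}.

Section~\ref{s:forms} constructs the contact forms, Section~\ref{s:holonomy}
derives an inequality from the holonomy, and Section~\ref{s:proof} deduces
Theorem~\ref{t:main}.

\section{Transverse contact forms}\label{s:forms}

We first fix a model of $M$. Set $\al_0=1$ and $\ga_0=e_0(M)$, so that
$e(M)=\ga_0+\cdots+\ga_r$. Let $o_1,\ldots,o_r\in\Si_g$ be the images of the
singular fibers, let $o_0$ be one more point, and let $\Si^*$ be the
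complement of these $r+1$ points. Choose disjoint oriented closed disks $D_j$
centered at the $o_j$. Then $M$ has the following description.

\begin{itemize}
\item Over $\Si^*$ there is a fiber coordinate $t\in\R/\Z$. It depends on a
local orientation of $\Si^*$ and changes sign with it, and $M$ has the
product orientation.
\item $p^{-1}(D_j)$ is the quotient of
$V_j=\{(z,s)\in\C\times\R/\Z : |z|\leq1\}$ by the free action of $\Z/\al_j\Z$
generated by $(z,s)\mapsto(e^{2\pi i/\al_j}z,\,s+\ga_j)$. The map $p$ is given
by $\zeta=z^{\al_j}$, a positive coordinate on $D_j$. For $z\neq0$,
\begin{equation}\label{e:model}
z=\rho\, e^{2\pi iu/\al_j},\qquad s=t+\ga_ju,
\end{equation}
where $2\pi u$ is the angular coordinate of $D_j$.
\end{itemize}
To compare with the usual conventions, let $\mathbf q_j$ be the curve $t=0$
over $\partial D_j$ and let $\mathbf f$ be the fiber. The $j$--th meridian is
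$\al_j(\mathbf q_j-\ga_j\mathbf f)$. For a section with boundary curves
$\mathbf q_0'=\mathbf q_0+r\mathbf f$ and $\mathbf q_j'=\mathbf q_j-\mathbf f$
($j\geq1$), the meridians become $\mathbf q_0'+b\mathbf f$ and
$\al_j\mathbf q_j'+\be_j\mathbf f$. The orientation of $D_j$ is immaterial,
since $(z,s)\mapsto(\bar z,-s)$ preserves the model.

Call a 1--form \emph{twisted} if, like $dt$, it depends on a local orientation
of the base and changes sign with it. For a twisted form $\eta$ on $M$, both
$\ker\eta$ and $\eta\wedge d\eta$ are globally defined.

\begin{prop}\label{p:form}
If some integer $n\geq1$ satisfies
\begin{equation}\label{e:n}
\sum_{j=0}^r\lfloor n\ga_j\rfloor\leq-\chi(\Si_g),
\end{equation}
then $M$ has a positive contact structure transverse to the fibers.
\end{prop}

\begin{proof}
Choose integers $d_j\geq\lfloor n\ga_j\rfloor$ with $\sum d_j=-\chi(\Si_g)$.
Since $d_j+1>n\ga_j$, the integer $k_j=\al_j(d_j+1-n\ga_j)-1$ is non--negative.
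Thus
\[
\Omega_j=e^{2\pi ins}z^{k_j}\,dz
\]
is a smooth form on $V_j$. By~\eqref{e:model}, for $z\neq0$ we have
\[
\Omega_j=e^{2\pi int}\omega_j,\qquad\text{where}\quad
\omega_j=\al_j^{-1}\rho^{\,k_j+1-\al_j}e^{2\pi id_ju}\,d\zeta .
\]
In particular $\Omega_j$ descends to $p^{-1}(D_j)$.

Fix a metric on $\Si_g$ for which the coordinates $\zeta$ are conformal. The
form $\Re\omega_j$ has index $-d_j$ at $o_j$, and these indices add up to
$\chi(\Si_g)$. By Hopf's theorem on vector fields, which holds on any closed
connected surface, this is the condition for the existence of a nowhere zero
1--form $\sigma$ on $\Si^*$ equal to $\Re\omega_j$ near each $o_j$. With $*$
the Hodge star, we have $*\sigma=\Im\omega_j$ near $o_j$. Put
\[
\mu=\sin(2\pi nt)\,\sigma+\cos(2\pi nt)\,{*\sigma}.
\]
This is a twisted form which vanishes on the fibers. It equals $\Im\Omega_j$
near $p^{-1}(o_j)$, so it extends smoothly to $M$. Over $\Si^*$,
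\begin{equation}\label{e:mu}
\mu\wedge d\mu=2\pi n\,\sigma\wedge{*\sigma}\wedge dt>0 .
\end{equation}

Next write $z=x+iy$ and $\lambda=x\,dy-y\,dx$. The form $ds+\lambda$ descends
to $p^{-1}(D_j)$, and for $z\neq0$ it is the sum of $dt$ and a form pulled back
from the base. A partition of unity therefore gives a twisted form $\theta$ on
$M$ which vanishes on no fiber direction and equals $ds+\lambda$ near each
$p^{-1}(o_j)$. For every $K>0$ the kernel of
\[
\eta=\theta+K\mu
\]
is transverse to the fibers, and
\begin{equation}\label{e:eta}
\eta\wedge d\eta=\theta\wedge d\theta
+K(\theta\wedge d\mu+\mu\wedge d\theta)+K^2\mu\wedge d\mu .
\end{equation}

Near the core of $V_j$ we have $d\mu=2\pi n\,ds\wedge\Re\Omega_j$. Writing
$v=dx\wedge dy\wedge ds$, we get
\begin{gather*}
\theta\wedge d\theta=2v,\qquad \mu\wedge d\theta=0,\qquad
\mu\wedge d\mu=2\pi n|z|^{2k_j}v,\\
|\theta\wedge d\mu|=2\pi n\,|\lambda\wedge ds\wedge\Re\Omega_j|
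\leq2\pi n|z|^{k_j+1}.
\end{gather*}
So, with $X=K|z|^{k_j}$, the coefficient of $v$ in~\eqref{e:eta} is at least
\[
2-2\pi n|z|X+2\pi nX^2\ \geq\ 2-\tfrac12\pi n|z|^2 .
\]
Hence $\eta\wedge d\eta>0$ on an open neighborhood of the fibers
$p^{-1}(o_j)$ which does not depend on $K$. The complement of this
neighborhood is compact, so by~\eqref{e:mu} and~\eqref{e:eta} we have
$\eta\wedge d\eta>0$ there too once $K$ is large.
\end{proof}

\section{Holonomy}\label{s:holonomy}

Let $G$ be the group of increasing homeomorphisms of $\R$ which commute with
$T(x)=x+1$. Inequalities between elements of $G$ are meant at every point;
they are preserved by multiplication on either side. The translation number
$\tau(f)=\lim f^n(0)/n$ is non--decreasing in $f$ and invariant under
conjugation, and $\tau(T^kf^l)=k+l\tau(f)$. Moreover, for integers $k$ and
$l>0$,
\begin{equation}\label{e:tau}
\tau(f)>k/l\iff f^l>T^k,\qquad\quad \tau(f)<k/l\iff f^l<T^k .
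\end{equation}
See for instance~\cite{Ghys}.

A plane field transverse to the fibers defines parallel transport along paths
in the base. We always lift the fiber coordinate to $\R$, so the holonomy of
an orientation--preserving loop is an element of $G$.

\begin{lem}\label{l:disk}
Let $\xi$ be a positive contact structure on $D^2\times\R/\Z$ transverse to
the circles. Its holonomy $h$ along the oriented boundary of $D^2$ satisfies
$h<\id$.
\end{lem}

\begin{proof}
Change the trivialization by parallel transport along the radii. This only
conjugates $h$ in $G$. Now $\xi$ contains the radial direction, so in polar
coordinates it is the kernel of $\eta=dt+H(\rho,u,t)\,du$, with $H=0$ at
$\rho=0$. Since
$\eta\wedge d\eta=\partial_\rho H\,d\rho\wedge du\wedge dt$, we have
$\partial_\rho H>0$ for $\rho>0$. Therefore $H>0$ on the boundary, where the
horizontal curves satisfy $dt/du=-H<0$.
\end{proof}

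\begin{prop}\label{p:hol}
Suppose that $M$ has a positive contact structure transverse to the fibers.
Then there are $w,f_1,\ldots,f_r\in G$ with
\[
wf_1\cdots f_r<T^{-e_0(M)}\qquad\text{and}\qquad\tau(f_j)>\ga_j
\quad(1\leq j\leq r).
\]
If $g\geq0$, then $w$ is a product of $g$ commutators in $G$. If $g<0$, then
$w$ is a product of $|g|$ elements of $G$ which are squares of decreasing
homeomorphisms of $\R$.
\end{prop}

\begin{proof}
Let $h_j$ be the holonomy along $\partial D_j$ in the coordinate $t$. The
circle $|z|=1$ covers $\partial D_j$ exactly $\al_j$ times, so
by~\eqref{e:model} its holonomy in the coordinate $s$ of $V_j$ is
$T^{\al_j\ga_j}h_j^{\al_j}$. Lemma~\ref{l:disk}, applied to $V_j$,
and~\eqref{e:tau} give
\[
\tau(h_j^{-1})>\ga_j\qquad(0\leq j\leq r).
\]

Remove the interiors of the disks $D_j$ from $\Si_g$. Cut what remains along a
standard system of based loops and along arcs $\delta_j$ joining the base
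point to $\partial D_j$. This produces an oriented polygon with boundary word
\[
(\delta_rc_r\delta_r^{-1})\cdots(\delta_0c_0\delta_0^{-1})\,W .
\]
Here $W$ is a product of $g$ commutators if $g\geq0$, and of $|g|$ squares of
orientation--reversing loops if $g<0$. Orienting each $D_j$ compatibly with
the polygon, we have that $c_j$ is $\partial D_j$ traversed backwards. The
holonomy of an orientation--reversing loop is decreasing, because $t$ changes
sign along it. So the holonomy of the boundary word is $wf_0f_1\cdots f_r$,
where $w$ has the stated form and $f_j$ is conjugate in $G$ to $h_j^{-1}$.

Apply Lemma~\ref{l:disk} to the polygon with its corners rounded, and let the
rounding tend to zero. We obtain $wf_0f_1\cdots f_r\leq\id$. Finally,
$\tau(f_0)>\ga_0=e_0(M)$ means that $f_0>T^{e_0(M)}$, and the proposition
follows.
\end{proof}

\section{The proof of Theorem~\ref{t:main}}\label{s:proof}

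\subsection{Sufficiency of the conditions}

By Proposition~\ref{p:form} it is enough to find $n$ satisfying~\eqref{e:n}.
In case~(a), take $n=1$: the sum in~\eqref{e:n} is $e_0(M)$. In case~(b), the
sum is at most $n\,e(M)$, which is at most $-2$ for large $n$. In case~(c),
take $n=m$: the sum is at most
\[
-m+(a-1)+(m-a-1)=-2 .
\]

\subsection{Necessity of the conditions}

Suppose that $M$ has a positive transverse contact structure. Number the
singular fibers so that $\ga_1\geq\cdots\geq\ga_r$, and take
$w,f_1,\ldots,f_r$ from Proposition~\ref{p:hol}. Each $f_j$ has positive
translation number, so $f_j>\id$. In particular $w<T^{-e_0(M)}$.

\sh{The case $g\neq0$}

Put $l=1$ if $g>0$ and $l=0$ if $g<0$, so that $\chi(\Si_g)=2-|g|(l+1)$. Each
of the $|g|$ factors $c$ of $w$ satisfies $c(x)\geq x-l$ at some point $x$.
Indeed, a decreasing homeomorphism of $\R$ has a fixed point; and
$[\varphi,\psi]<T^{-1}$ would give $\varphi\psi\varphi^{-1}<T^{-1}\psi$, hence
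$\tau(\psi)\leq\tau(\psi)-1$. Since $c$ is increasing and commutes with $T$, it
follows that $c>T^{-l-1}$ everywhere.

Use the first estimate for the rightmost factor of $w$ and the second for the
others. At some point $x$ we get
\[
x-e_0(M)>w(x)\geq x-l-(|g|-1)(l+1)=x+\chi(\Si_g)-1 .
\]
Thus $e_0(M)\leq-\chi(\Si_g)$, which is~(a).

\sh{The case $g=0$}

Here $w=\id$, so $e_0(M)\leq-1$. If $e_0(M)\leq-2$ we are in case~(a), so
assume $e_0(M)=-1$. If $r\leq1$ then $e(M)<0$. If $r=2$ then $f_1<Tf_2^{-1}$,
so
\[
\ga_1<\tau(f_1)\leq1-\tau(f_2)<1-\ga_2,
\]
and again $e(M)<0$. Hence (b) holds whenever $r\leq2$.

\sh{The subcase $g=0$, $e_0(M)=-1$, $r\geq3$}

Now $f_1f_2f_3\leq f_1\cdots f_r<T$. Since $\ga_j\leq\ga_3$ for $j\geq3$, the
next lemma shows that $\Ga(M)$ is realizable, and so completes the proof of
Theorem~\ref{t:main}.

\begin{lem}\label{l:key}
Let $\ga_1\geq\ga_2\geq\ga_3>0$, and let $f_1,f_2,f_3\in G$ satisfy
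$f_1f_2f_3<T$ and $\tau(f_j)>\ga_j$. Then the interval $I=(\ga_1,1-\ga_2)$ is
non--empty. If $a/m$ is a fraction in $I$ with the least possible denominator,
then $\ga_3<1/m$.
\end{lem}

\begin{proof}
Put $A=f_1$ and $B=Tf_2^{-1}$. Conjugating the hypothesis by $f_1$ gives
$f_2f_3f_1<T$, that is, $f_3A<B$. As $f_3>\id$, we get
\[
\ga_1<\tau(A)\leq\tau(B)<1-\ga_2 .
\]
So $I$ is non--empty, and $m>a>0$ are coprime. Suppose, for a contradiction,
that $\ga_3\geq1/m$. Let $R(x)=x+1/m$, so that $R^m=T$.

By~\eqref{e:tau} we have $f_3^m>T$. The average
$\Phi=\frac1m(\id+f_3+\cdots+f_3^{m-1})$ belongs to $G$, and
\[
\Phi(f_3(x))-\Phi(x)=\tfrac1m\bigl(f_3^m(x)-x\bigr)>\tfrac1m .
\]
After conjugating the three maps $f_j$ by $\Phi$, we may therefore assume that
$f_3>R$. Then
\begin{equation}\label{e:gap}
RA<B .
\end{equation}

\smallskip\noindent\emph{Step 1: the neighbors of $a/m$.}
We have $a\neq1$, since otherwise $\ga_3\leq\ga_1<1/m$. Likewise $a\neq m-1$,
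since otherwise $\ga_3\leq\ga_2<1/m$. Hence there are integers $k,k'$ and
$2\leq q,q'<m$ with $qa=km+1$ and $q'a=k'm-1$. By the minimality of $m$, the
fractions
\[
\frac kq=\frac am-\frac1{qm}\qquad\text{and}\qquad
\frac{k'}{q'}=\frac am+\frac1{q'm}
\]
lie outside $I$, one on each side. It follows that $a/m$ is the only fraction
in $I$ with denominator at most $m$. It also follows that $\tau(A)>k/q$ and
$\tau(B)<k'/q'$, which by~\eqref{e:tau} means
\begin{equation}\label{e:powers}
A^q>T^k=R^{qa-1},\qquad B^{q'}<T^{k'}=R^{q'a+1}.
\end{equation}

\smallskip\noindent\emph{Step 2: rounding.}
We claim that
\begin{equation}\label{e:sandwich}
A\leq R^a\leq B .
\end{equation}
Fix $x\in\R$ and consider the grid $L=x+\frac1m\Z$. For $y\in L$, let $F(y)$ be
the least point of $L$ not smaller than $A(y)$. The map $F\colon L\to L$ is
non--decreasing and commutes with $T$, and by~\eqref{e:gap} it satisfies
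$A\leq F\leq B$ on $L$.

The induced self--map of the $m$--element set $L/\Z$ has a cycle, of length
$l\leq m$ say. So $F^l(y)=y+c$ for some $y\in L$ and $c\in\Z$. By monotonicity,
$A^l(y)\leq y+c\leq B^l(y)$, and~\eqref{e:tau} gives
$\tau(A)\leq c/l\leq\tau(B)$. Thus $c/l\in I$, and Step~1 forces $l=m$ and
$c=a$.

The cycle is then all of $L/\Z$, so $F$ is an increasing bijection of $L$,
that is, a translation. Since $F^m(y)=y+a$, it is the translation by $a/m$.
Therefore $A(x)\leq x+a/m\leq B(x)$. As $x$ was arbitrary, this
proves~\eqref{e:sandwich}.

\smallskip\noindent\emph{Step 3: comparing squares.}
Since $q,q'\geq2$, we can apply~\eqref{e:sandwich} to all but two factors of
the powers in~\eqref{e:powers}:
\[
R^{qa-1}<A^q\leq R^{(q-2)a}A^2,\qquad
R^{(q'-2)a}B^2\leq B^{q'}<R^{q'a+1}.
\]
Hence $R^{2a-1}<A^2$ and $B^2<R^{2a+1}$. Together with~\eqref{e:gap}, this
yields
\[
RARA<B^2<R^{2a+1}<R^2A^2 .
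\]
Canceling $R$ on the left and $A$ on the right leaves $AR<RA$. Applying this
$m$ times gives $AR^m<R^mA$, which is absurd because $R^m=T$ commutes
with~$A$.
\end{proof}

\end{document}
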